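# A short proof of the strong invariance principle for the stochastic heat equation, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph, Khoshnevisan and Mueller showed that interacting diffusions on $\varepsilon\mathbb Z$ can be coupled to the fractional stochastic heat equation with a polynomially small error in every $L^k$. We give a one-page proof, consisting of one exact Fourier computation and one contraction inequality. We then show that no coupling improves our bound by more than a constant factor. It follows that the range of exponents in the original statement is too large for some admissible random walks. Our proof gives the original statement in every case in which it is true, and the best possible rate in all other cases.

## 1. Setting and results

Fix $1<\alpha\le2$, $\nu>0$, and a function $\sigma:\mathbb R\to\mathbb R$ with Lipschitz constant $L$. Let $\mu$ be a symmetric probability measure on $\mathbb Z\setminus\{0\}$. As in [JKM, Assumption 2.1], assume that for some $a>0$,

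$$
\hat\mu(w)\ne1\quad(0<|w|\le\pi),\qquad 1-\hat\mu(w)=\nu|w|^\alpha+O(|w|^{\alpha+a})\quad(w\to0).\tag{A}
$$

For $0<\varepsilon\le1$ put

$$
\psi(z)=\nu|z|^\alpha,\qquad \psi_\varepsilon(z)=\varepsilon^{-\alpha}\bigl(1-\hat\mu(\varepsilon z)\bigr),\qquad I=[-\pi/\varepsilon,\pi/\varepsilon].
$$

Let $p_t$ be the density with Fourier transform $e^{-t\psi}$. Let $X^\varepsilon$ be the walk on $\varepsilon\mathbb Z$ that starts at $0$ and jumps by $\varepsilon j$ at rate $\varepsilon^{-\alpha}\mu(j)$. The law $P^\varepsilon_t$ of $X_t^\varepsilon$ has Fourier transform $e^{-t\psi_\varepsilon}$.

In mild form, the stochastic heat equation and its lattice version are

$$
u_t(x)=1+\int_{(0,t)\times\mathbb R}p_{t-s}(y-x)\,\sigma(u_s(y))\,W(ds\,dy),\tag{1}
$$

$$
U^\varepsilon_t(x)=1+\varepsilon^{-1/2}\sum_{y\in\varepsilon\mathbb Z}\int_0^tP^\varepsilon_{t-s}(y-x)\,\sigma(U^\varepsilon_s(y))\,dB_s(y).\tag{2}
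$$

Here $W$ is space-time white noise and the $B(y)$ are independent standard Brownian motions.

Write $\|\cdot\|_k$ for the $L^k(\Omega)$ norm. We take the classical well-posedness as given: each equation has a unique predictable solution whose $L^k$ norms are bounded over $t\le T$ and all $x$, for every $T>0$ and $k\ge2$ ([Da], [FK], [FJL, Theorem 2.2]). We need no uniformity in $\varepsilon$ here. The letters $c,C$ denote positive constants independent of $\varepsilon$.

### Previous work

The main theorem of Joseph, Khoshnevisan and Mueller [JKM, Theorem 2.4] asserts the following under (A). All references to [JKM] are to the arXiv version.

> **(S)** There is a coupling of $u$ and all the $U^\varepsilon$ such that, for all $T>0$, $k\ge2$ and $0<\rho<\alpha-1$,
> $$\sup_{t\le T}\ \sup_{x\in\varepsilon\mathbb Z}\ \mathrm E|U_t^\varepsilon(x)-u_t(x)|^k=o(\varepsilon^{\rho k/2})\qquad(\varepsilon\downarrow0).$$

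Theirs is the only proof I know in this generality. It passes through four intermediate random fields. It uses a quantitative local limit theorem, derivative bounds and monotonicity for stable densities, the spatial regularity of $u$, and a Gronwall argument.

That proof gives the range $\rho<\min(a,\alpha-1)$. Indeed, the last display in the proof of [JKM, Corollary 3.2] bounds a term of size at least $c\varepsilon^a$ by $\varepsilon^{\alpha-1+o(1)}$, which requires $a\ge\alpha-1$.

The later extensions to coloured noise [FJL] and to discrete time [J] also use local limit theorems. The rate in [FJL] does depend on $a$. On a bounded interval, Funaki [Fu] proved convergence for the nearest-neighbour Laplacian, and Gyöngy [Gy] obtained the rate $\varepsilon^{1/2}$ for smooth initial data by eigenfunction expansions. Davie and Gaines [DG] studied the optimality of that rate, and Debbi and Dozzi [DD] treated fractional powers of that Laplacian.

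### Results

Let $[x]=\varepsilon\lfloor x/\varepsilon\rfloor$, and define $\delta_\varepsilon>0$ by

$$
\delta_\varepsilon^2=\varepsilon^{\alpha-1}+\int_I\frac{(\psi_\varepsilon-\psi)^2}{(1+\psi)^3}\,dz .
$$

**Theorem 1.** *Couple (1) and (2), for all $\varepsilon$ at once, by $B_t(y)=\varepsilon^{-1/2}W\bigl((0,t]\times[y,y+\varepsilon)\bigr)$. Then for all $T>0$ and $k\ge2$,*

$$
\sup_{t\le T}\ \sup_{x\in\mathbb R}\ \|U^\varepsilon_t([x])-u_t(x)\|_k\le C\delta_\varepsilon .
$$

*Moreover,*

$$
\delta_\varepsilon^2\le C\begin{cases}\varepsilon^{\alpha-1},&2a>\alpha-1,\\ \varepsilon^{\alpha-1}\log(e/\varepsilon),&2a=\alpha-1,\\ \varepsilon^{2a},&2a<\alpha-1.\end{cases}\tag{3}
$$

*In particular, the estimate in (S) holds for all $\rho<\min(2a,\alpha-1)$.*

**Theorem 2.** *Suppose $\sigma(1)\ne0$, and let $T>0$. There is $c>0$ such that, for every $\varepsilon\in(0,1]$ and every coupling of $U^\varepsilon$ and $u$,*

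$$
\sup_{t\le T}\ \sup_{x\in\varepsilon\mathbb Z}\ \|U^\varepsilon_t(x)-u_t(x)\|_2\ge c\,\delta_\varepsilon .
$$

If $\sigma(1)=0$, then $U^\varepsilon\equiv u\equiv1$ and (S) is trivial. Otherwise the two theorems give

$$
\text{(S) holds}\iff \delta_\varepsilon^2=O(\varepsilon^\rho)\ \text{ for every }\rho<\alpha-1.\tag{4}
$$

Thus **Theorem 1 proves (S) in every nontrivial case in which (S) is true.** Some restriction is unavoidable: Section 4 gives walks that satisfy (A) and for which (S) is false.

The new contributions are the short proof in Section 2, the exact order $\delta_\varepsilon$, and the criterion (4). Section 2 is the entire proof of the invariance principle. Sections 3 and 4 serve only to show that it cannot be improved.

Several tools are borrowed. The coupling is the usual one [Gy, JKM]. Reducing the error to an $L^2$ distance between kernels follows Gyöngy [Gy]. The weighted norm and inequality (7) come from [FK] and [CK].

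## 2. Proof of Theorem 1

By (A), the ratio $(1-\hat\mu(w))/(\nu|w|^\alpha)$ extends to a positive continuous function on $[-\pi,\pi]$, and it equals $1+O(|w|^a)$. Hence

$$
c\psi\le\psi_\varepsilon\le C\psi,\qquad|\psi_\varepsilon-\psi|\le C|\varepsilon z|^a\psi\qquad\text{on }I.\tag{5}
$$

The integral in $\delta_\varepsilon^2$ is therefore at most $C\varepsilon^{2a}\int_0^{\pi/\varepsilon}z^{2a}(1+z^\alpha)^{-1}dz$. This gives (3).

### Step 1. One equation, two kernels

For a deterministic kernel $K$ and a predictable field $Z$, write

$$
(K\circledast Z)_t(x)=\int_{(0,t)\times\mathbb R}K_{t-s}(x,y)Z_s(y)\,W(ds\,dy).
$$

Put $U_t(x)=U_t^\varepsilon([x])$, $\;p_t(x,y)=p_t(y-x)$ and $q_t(x,y)=\varepsilon^{-1}P_t^\varepsilon([y]-[x])$. Under our coupling, (1) and (2) read

$$
u=1+p\circledast\sigma(u),\qquad U=1+q\circledast\sigma(U).\tag{6}
$$

For $\beta\ge1$ define

$$
N(Z)=\sup_{t\le T,\,x\in\mathbb R}e^{-\beta t}\|Z_t(x)\|_k,\qquad |K|_\beta^2=\sup_{x\in\mathbb R}\int_0^\infty e^{-2\beta t}\int_{\mathbb R}K_t(x,y)^2\,dy\,dt.
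$$

The Burkholder–Davis–Gundy inequality and Minkowski's inequality in $L^{k/2}$ give

$$
\|(K\circledast Z)_t(x)\|_k^2\le b_k^2\int_0^t\!\int_{\mathbb R}K_{t-s}(x,y)^2\,\|Z_s(y)\|_k^2\,dy\,ds,
$$

where $b_k$ depends only on $k$. Multiplying by $e^{-2\beta t}$ yields

$$
N(K\circledast Z)\le b_k\,|K|_\beta\,N(Z).\tag{7}
$$

### Step 2. The kernel computation

We claim that

$$
|q|_\beta^2\le C\beta^{1/\alpha-1},\qquad|q-p|_\beta\le C\delta_\varepsilon,\tag{8}
$$

with $C$ independent of $\beta\ge1$.

Fix $x\in\mathbb R$. The function $y\mapsto q_t(x,x+y)$ is the density of $X^\varepsilon_t+V$, where $V$ is independent of $X^\varepsilon$ and $x+V$ is uniform on the cell $\bigl[[x],[x]+\varepsilon\bigr)$. Since $|V|\le\varepsilon$, the function $m(z)=\mathrm E\cos(zV)$ satisfies $|m|\le1$ and $1-m\le\varepsilon^2z^2/2$.

Parseval's identity on $\varepsilon\mathbb Z$ gives the first formula below, and Plancherel's identity on $\mathbb R$ gives the other two:

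$$
\begin{aligned}
2\pi\int q_t(x,y)^2\,dy&=\int_Ie^{-2t\psi_\varepsilon}\,dz,\\
2\pi\int p_t(x,y)^2\,dy&=\int_{\mathbb R}e^{-2t\psi}\,dz,\\
2\pi\int q_t(x,y)p_t(x,y)\,dy&=\int_{\mathbb R}m\,e^{-t(\psi+\psi_\varepsilon)}\,dz.
\end{aligned}
$$

By the first formula and (5),

$$
4\pi|q|_\beta^2=\int_I\frac{dz}{\beta+\psi_\varepsilon}\le\int_{\mathbb R}\frac{dz}{\beta+c\psi}=C\beta^{1/\alpha-1}.
$$

Since $|\cdot|_\beta$ decreases in $\beta$, it suffices to prove the second claim for $\beta=1$. Put $A=1+\psi$ and $A_\varepsilon=1+\psi_\varepsilon$. Expand the square and integrate in $t$. Fubini's theorem applies because $1/A$ is integrable, and we obtain

$$
2\pi\int_0^\infty e^{-2t}\int(q_t-p_t)^2\,dy\,dt=\int_{\mathbb R}\Bigl(\frac{\mathbf 1_I}{2A_\varepsilon}+\frac1{2A}-\frac{2m}{A+A_\varepsilon}\Bigr)dz.\tag{9}
$$

Outside $I$, the integrand on the right is at most $3/\psi$. On $I$ it equals

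$$
\frac{(\psi_\varepsilon-\psi)^2}{2AA_\varepsilon(A+A_\varepsilon)}+\frac{2(1-m)}{A+A_\varepsilon}\ \le\ C\,\frac{(\psi_\varepsilon-\psi)^2}{(1+\psi)^3}+\frac{\varepsilon^2z^2}{\psi},
$$

where we used (5). Both $\int_{I^c}dz/\psi$ and $\int_I\varepsilon^2z^2\,dz/\psi$ are constant multiples of $\varepsilon^{\alpha-1}$. So (9) is at most $C\delta_\varepsilon^2$, uniformly in $x$. This proves (8).

### Step 3. Contraction

By (8) we can fix $\beta$, independent of $\varepsilon$, such that $b_kL|q|_\beta\le\frac12$. By (6),

$$
U-u=q\circledast\bigl(\sigma(U)-\sigma(u)\bigr)+(q-p)\circledast\sigma(u).
$$

Hence (7) and (8) give

$$
N(U-u)\le\tfrac12N(U-u)+C\delta_\varepsilon\,N(\sigma(u)).
$$

Both norms are finite, and $N(\sigma(u))$ does not depend on $\varepsilon$. Therefore $N(U-u)\le C\delta_\varepsilon$. Multiplying by $e^{\beta T}$ proves the theorem. ∎

**Why the proof is short.** Integrating in time before estimating reduces the kernel error to the rational expression (9). So no time cutoff, local limit theorem or pointwise kernel bound is needed. Comparing the fields at every real $x$ puts all the rounding into the single factor $m$, so no regularity of $u$ is needed. Finally, $q-p$ acts on $\sigma(u)$, so no moment bound for $U^\varepsilon$ uniform in $\varepsilon$ is needed.

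## 3. No coupling does better

Say that a centred field $Y$ on $\varepsilon\mathbb Z$ has *spectral density* $f$ if $0\le f\in L^1(I)$ and

$$
\mathrm E\,Y(x)Y(x')=\frac1{2\pi}\int_Ie^{i(x-x')z}f(z)\,dz\qquad(x,x'\in\varepsilon\mathbb Z).
$$

The following inequality goes back to Gray, Neuhoff and Shields [GNS]. It requires neither Gaussianity nor joint stationarity.

**Lemma 3.** *If $Y$ and $Z$ are defined on one probability space and have spectral densities $f$ and $g$, then*

$$
\frac1{2\pi}\int_I(\sqrt f-\sqrt g)^2\,dz\le\sup_x\|Y(x)-Z(x)\|_2^2.
$$

*Proof.* Put $\hat Y_n(z)=(\varepsilon/n)^{1/2}\sum_{j=1}^nY(\varepsilon j)e^{-i\varepsilon jz}$, and define $\hat Z_n$ likewise. By the triangle inequality in $L^2(\Omega)$ and Parseval's identity,

$$
\frac1{2\pi}\int_I\bigl(\|\hat Y_n\|_2-\|\hat Z_n\|_2\bigr)^2dz\le\frac1{2\pi}\int_I\mathrm E|\hat Y_n-\hat Z_n|^2dz=\frac1n\sum_{j=1}^n\|Y(\varepsilon j)-Z(\varepsilon j)\|_2^2.
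$$

The functions $\|\hat Y_n(z)\|_2^2$ and $\|\hat Z_n(z)\|_2^2$ are the Fejér means of $f$ and $g$, so they converge to $f$ and $g$ almost everywhere. Apply Fatou's lemma. ∎

*Proof of Theorem 2.* Let $\eta$ be the supremum in the theorem. Since $\delta_\varepsilon$ is bounded, we may assume $\eta\le1$.

By uniqueness and the translation invariance of the noises, the laws of $u_t(x)$ and $U^\varepsilon_t(x)$ do not depend on $x$. Both have mean $1$. Set

$$
h(t)=\|\sigma(u_t(0))\|_2,\qquad G_t(\lambda)=\Bigl(\int_0^te^{-2\lambda s}h(t-s)^2\,ds\Bigr)^{1/2}.
$$

Define $h^\varepsilon$ and $G_t^\varepsilon$ in the same way from $U^\varepsilon$. On $[0,T]$ we have $|h^\varepsilon-h|\le L\eta$, and hence $h,h^\varepsilon\le C$.

The Itô isometry and the Plancherel and Parseval identities give, for $x,x'\in\varepsilon\mathbb Z$,

$$
\begin{aligned}
\operatorname{Cov}(u_t(x),u_t(x'))&=\frac1{2\pi}\int_{\mathbb R}e^{i(x-x')z}\,G_t(\psi(z))^2\,dz,\\
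\operatorname{Cov}(U^\varepsilon_t(x),U^\varepsilon_t(x'))&=\frac1{2\pi}\int_Ie^{i(x-x')z}\,G^\varepsilon_t(\psi_\varepsilon(z))^2\,dz.
\end{aligned}\tag{10}
$$

These formulas involve only the two marginal laws, so they hold under every coupling. The first gives $\operatorname{Var}u_t(0)\le Ct^{1-1/\alpha}$, so $h(t)\to|\sigma(1)|>0$ as $t\downarrow0$. Fix $\tau\in(0,T]$ such that $h\ge c$ on $[0,\tau]$.

*The first term of $\delta_\varepsilon^2$.* Take $t=\theta\varepsilon^\alpha$ with $0<\theta\le\tau$. By (10),

$$
\operatorname{Var}u_t(0)\ge c\,\theta^{1-1/\alpha}\varepsilon^{\alpha-1},\qquad\operatorname{Var}U^\varepsilon_t(0)\le Ct/\varepsilon=C\theta\,\varepsilon^{\alpha-1}.
$$

Fix $\theta$ so small that the second bound is at most a quarter of the first. Since $\eta$ is at least the difference of the two standard deviations,

$$
\varepsilon^{\alpha-1}\le C\eta^2.\tag{11}
$$

*The second term.* Take $t=\tau$, and write $G=G_\tau$ and $G^\varepsilon=G^\varepsilon_\tau$. By (10), $U_\tau^\varepsilon-1$ has spectral density $G^\varepsilon(\psi_\varepsilon)^2$. The restriction of $u_\tau-1$ to $\varepsilon\mathbb Z$ has spectral density

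$$
f=G(\psi)^2+R,\qquad R(z)=\sum_{n\ne0}G\bigl(\psi(z+2\pi n/\varepsilon)\bigr)^2.
$$

Each of the following three differences has $L^2(I)$ norm at most $C\eta$.

- The difference $G(\psi)-\sqrt f$ is bounded in absolute value by $\sqrt R$, and $\int_IR\le C\int_{I^c}dz/\psi\le C\eta^2$ by (11).
- The difference $\sqrt f-G^\varepsilon(\psi_\varepsilon)$ is controlled by Lemma 3.
- For $G^\varepsilon(\psi_\varepsilon)-G(\psi_\varepsilon)$, the triangle inequality in $L^2(0,\tau)$ gives $|G^\varepsilon(\lambda)-G(\lambda)|\le C\eta(1+\lambda)^{-1/2}$. Also $\int_I(1+\psi_\varepsilon)^{-1}dz\le C$ by (5).

Adding them gives $\|G(\psi)-G(\psi_\varepsilon)\|_{L^2(I)}\le C\eta$.

Finally, $c\le h\le C$ on $[0,\tau]$, so for all $\lambda\ge0$,

$$
-G'(\lambda)=\frac1{G(\lambda)}\int_0^\tau s\,e^{-2\lambda s}h(\tau-s)^2\,ds\ge c\,(1+\lambda)^{-3/2}.
$$

Since $\psi_\varepsilon\le C\psi$ on $I$, the mean value theorem gives

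$$
|G(\psi)-G(\psi_\varepsilon)|\ge c\,|\psi_\varepsilon-\psi|\,(1+\psi)^{-3/2}\qquad\text{on }I.
$$

The integral in $\delta_\varepsilon^2$ is therefore at most $C\eta^2$. Together with (11), this gives $\delta_\varepsilon\le C\eta$. ∎

## 4. When the original range of exponents is correct

Throughout this section, $\sigma(1)\ne0$.

**Corollary 4.** *Let $\alpha=2$ and assume (A). Then (S) holds if and only if $\mu$ has finite absolute moments of every order less than $5/2$.*

*Proof.* By (A), Fatou's lemma and dominated convergence, $\sum_jj^2\mu(j)=2\nu$. Let $\phi(w)=\cos w-1+w^2/2$, which is comparable to $\min(w^2,w^4)$. Then

$$
\nu w^2-(1-\hat\mu(w))=\sum_j\mu(j)\phi(jw)\ge0.\tag{12}
$$

If the moment of order $2+a$ is finite, where $0<a<1/2$, then (12) is $O(|w|^{2+a})$. So the moment condition makes (A) hold with every $a<1/2$, and Theorem 1 gives (S).

Conversely, (12) gives

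$$
\psi(z)-\psi_\varepsilon(z)\ge c\sum_{|j|\ge1/\varepsilon}j^2\mu(j)\qquad(1\le z\le2).\tag{13}
$$

The sum on the right is thus at most $C\delta_\varepsilon$. If (S) holds, then (4) shows that $\sum_{|j|\ge n}j^2\mu(j)=O(n^{-b})$ for every $b<1/2$. Summing over dyadic blocks gives the moment condition. ∎

**A counterexample that can be checked directly.** Take $\alpha=2$ and $\mu(j)\propto|j|^{-13/4}$ for $j\neq0$, with $2\nu=\sum_jj^2\mu(j)$. This walk satisfies (A), by (12), but violates the moment condition.

For $\sigma\equiv1$, the failure of (S) can be seen without Theorem 2. By (12) and (13), we have $\psi_\varepsilon\le\psi$ everywhere and $\psi-\psi_\varepsilon\ge c\varepsilon^{1/4}$ on $[1,2]$. Hence

$$
\begin{aligned}
2\pi\bigl(\operatorname{Var}U_1^\varepsilon(0)-\operatorname{Var}u_1(0)\bigr)
&=\int_0^1\Bigl(\int_I\bigl(e^{-2t\psi_\varepsilon}-e^{-2t\psi}\bigr)dz-\int_{I^c}e^{-2t\psi}dz\Bigr)dt\\
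&\ge c\varepsilon^{1/4}-C\varepsilon.
\end{aligned}
$$

For small $\varepsilon$, the standard deviations therefore differ by at least $c\varepsilon^{1/4}$. Every coupling then has $\mathrm E|U_1^\varepsilon(0)-u_1(0)|^2\ge c\varepsilon^{1/2}$. This contradicts (S) for $1/2\le\rho<1$.

**Corollary 5.** *Let $1<\alpha<2$ and $\mu(j)=|j|^{-\alpha-1}/(2\zeta(\alpha+1))$ for $j\neq0$, as in [JKM, Example 2.3]. Then (S) holds if and only if $\alpha\le5/3$.*

*Proof.* The classical expansion of the polylogarithm [DLMF, (25.12.12)] states that, for $0<|w|<2\pi$,

$$
\sum_{j\ge1}\frac{e^{ijw}}{j^{\alpha+1}}=\Gamma(-\alpha)(-iw)^\alpha+\sum_{n\ge0}\zeta(\alpha+1-n)\frac{(iw)^n}{n!}.
$$

Taking real parts gives

$$
1-\hat\mu(w)=\nu|w|^\alpha+\frac{\zeta(\alpha-1)}{2\zeta(\alpha+1)}\,w^2+O(w^4),\qquad\nu=-\frac{\Gamma(-\alpha)\cos(\pi\alpha/2)}{\zeta(\alpha+1)}>0.
$$

So (A) holds with $a=2-\alpha$. Since $\zeta<0$ on $(0,1)$, we also have $|\psi_\varepsilon-\psi|\ge c\varepsilon^{2-\alpha}$ on $[1,2]$ for small $\varepsilon$. Hence $\delta_\varepsilon\ge c\varepsilon^{2-\alpha}$. By (3) and (4), (S) holds exactly when $2(2-\alpha)\ge\alpha-1$, that is, when $\alpha\le5/3$. ∎

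The applications in [JKM] to finite-dimensional convergence, moment comparison and Lyapunov exponents use only that the error tends to zero. Theorem 1 gives this under (A) alone, so the correction to the rate does not affect them.

## References

[CK] D. Conus and D. Khoshnevisan, On the existence and position of the farthest peaks of a family of stochastic heat and wave equations, *Probab. Theory Related Fields* 152 (2012), 681–701.

[Da] R. C. Dalang, Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, *Electron. J. Probab.* 4 (1999), no. 6.

[DD] L. Debbi and M. Dozzi, On a space discretization scheme for the fractional stochastic heat equations, arXiv:1102.4689.

[DG] A. M. Davie and J. G. Gaines, Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations, *Math. Comp.* 70 (2001), 121–134.

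[DLMF] *NIST Digital Library of Mathematical Functions*, §25.12.

[FJL] M. Foondun, M. Joseph and S.-T. Li, An approximation result for a class of stochastic heat equations with colored noise, *Ann. Appl. Probab.* 28 (2018), 2855–2895; arXiv:1611.06829.

[FK] M. Foondun and D. Khoshnevisan, Intermittence and nonlinear parabolic stochastic partial differential equations, *Electron. J. Probab.* 14 (2009), 548–568.

[Fu] T. Funaki, Random motion of strings and related stochastic evolution equations, *Nagoya Math. J.* 89 (1983), 129–193.

[GNS] R. M. Gray, D. L. Neuhoff and P. C. Shields, A generalization of Ornstein's $\bar d$ distance with applications to information theory, *Ann. Probab.* 3 (1975), 315–328.

[Gy] I. Gyöngy, Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise I, *Potential Anal.* 9 (1998), 1–25.

[J] M. Joseph, An invariance principle for the stochastic heat equation, arXiv:1706.05564.

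[JKM] M. Joseph, D. Khoshnevisan and C. Mueller, Strong invariance and noise-comparison principles for some parabolic stochastic PDEs, *Ann. Probab.* 45 (2017), 377–403; arXiv:1404.6911.
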